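# Local Stability of Dynamical Processes in Random Media without an Invariant Basis

Claude

*Autonomous unpublished manuscript*

**Keywords:** Random parameters, Local multipliers, Random structural stability

## Abstract

Linear evolution equations with a time-independent random parameter are considered in the case when different realizations of the generator do not commute. For Gaussian noise and any finite block of modes, the large-time envelope of the averaged multiplier matrix is found up to a power of time. It is expressed through a mountain pass on the Riemann surface of the eigenvalues and finitely many residues. One formula covers Gaussian, exponential and stretched-exponential laws. When the noise enters linearly, the effective Lyapunov exponent does not depend on the noise strength. For bounded noise, in contrast, the exponent is proved to tend to its noise-free value, in infinite dimensions as well. The results are applied to random diffusion, wave and Schrödinger equations and to quasiopen systems, and criteria of random structural stability are derived.

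## 1. Introduction

The stability of a finite system of linear equations with constant coefficients is read from its spectrum. If the coefficients contain a random parameter, this remains true for each realization. It is not true for the averaged solution, because the realizations interfere.

Yukalov [1] treated such equations by averaging their local multipliers. He assumed that the generator, called the Lyapunov matrix, is stationary and has an eigenbasis independent of the random parameter. Under the second assumption all realizations commute, and the problem reduces to scalar integrals. When it fails, he used first-order perturbation theory, and he singled out the random dependence of the eigenvectors as a principal difficulty. His later work [2,3] introduced a local stability index and treated time-dependent noise, again in solvable or perturbative cases. Related questions arise for uncertain flows [4] and for polynomial-chaos approximations [5].

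The closest exact theory is that of absolute instability, due to Briggs [6] and made sharp by Holzer and Scheel [7,8]. For the generator $A+i\xi V$, with $V$ Hermitian, the Gaussian average is the value at $x=0$ of a solution to $y_t=Ay+Vy_x$. The exponential rate in this special case is thus a pointwise growth rate of that theory. Well-posedness is essential there: the exponents of all realizations must be bounded above. This fails already for a random diffusion coefficient. Moreover, an exponential rate says nothing about the other laws of growth and decay that occur.

The present paper removes the assumption of an invariant basis. For Gaussian noise, Theorem 1 determines the stability index of an arbitrary finite block with logarithmic accuracy. It requires no bound on the exponents of the realizations, and no simplicity of eigenvalues or saddle points. For bounded noise, Theorem 2 gives the weak-noise limit of the exponent for operators in a Banach space.

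The main point of both theorems is the lower bound, which excludes cancellations. The upper bound in Theorem 1 is a steepest-descent argument [9]. The lower bound uses the known duality between descending and ascending contours [10], in a Wronskian form similar to that of [11]. Excluding cancellation by analytic continuation of a generating function, as in Theorem 2, is an idea found in [12]. The proofs are collected in the Appendix.

## 2. Local multipliers without an invariant basis

Let the variation of a solution obey $\partial_t y=L(\xi)y$, where $\xi$ has the distribution $p$. The averaged multiplier matrix, the stability index and the effective exponent are

$$
M(t)=\int e^{tL(\xi)}p(\xi)\,d\xi,\qquad \sigma(t)=\ln\|M(t)\|,\qquad \lambda^{\rm eff}=\limsup_{t\to\infty}\frac{\sigma(t)}{t}. \tag{1}
$$

Take first the Gaussian distribution $p(\xi)=(2\pi\gamma^2)^{-1/2}e^{-\xi^2/2\gamma^2}$.

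**Condition A.** The matrix $L(\xi)$ is of size $d\times d$ and polynomial in $\xi$. Its eigenvalues are $O(|\xi|)$ as $\xi\to\infty$ in the complex plane.

This holds for $L=A+\xi B$ with arbitrary complex matrices $A$ and $B$. For a system of partial differential equations with constant coefficients, $L$ is the block belonging to one wave number. An invariant basis corresponds to blocks with $d=1$.

Let $X$ be the Riemann surface of the eigenvalues, that is, the normalization of the curve $\det(\lambda-L(\xi))=0$. It may be disconnected. A path on $X$ is an analytic continuation of one eigenvalue, so it cannot switch between different branches that merely cross.

Call a path *admissible* if $\xi$ comes from $-i\infty$ along a vertical half-line and leaves for $+i\infty$ along a vertical half-line. Define

$$
\varphi_\tau={\rm Re}\Big(\tau\lambda-\frac{\xi^2}{2}\Big),\qquad 
\Psi(\tau)=\sup_{\text{admissible paths}}\ \min_{\text{path}}\ \varphi_\tau,\qquad S(t)=\frac{\Psi(\gamma^2t)}{\gamma^2}. \tag{2}
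$$

The height $\Psi$ of this mountain pass depends only on the characteristic polynomial.

The eigenvectors enter through finitely many residues. A point with $\varphi_\tau>\Psi(\tau)$ is called *upper*, or *lower*, if it can be joined to $+i\infty$, or to $-i\infty$, without violating this inequality. Let $\mathcal E$ be the finite set of values of $\xi$ at which the number of distinct eigenvalues drops. The type of each point over $\mathcal E$ is the same for all large $\tau$ (Property 1 below).

For $\xi_0\in\mathcal E$ and an eigenvalue $z_0$ of $L(\xi_0)$, let $P^+(\xi)$ be the sum of the spectral projectors of the branches passing through upper points over $(\xi_0,z_0)$. It is meromorphic near $\xi_0$. Put

$$
R_{z_0}(t)=-2\pi i\sum_{\xi_0}\mathop{\rm Res}_{\xi=\xi_0}\ p(\xi)e^{tL(\xi)}P^+(\xi),\qquad 
\lambda_\times=\max\{{\rm Re}\,z_0:\ R_{z_0}\not\equiv0\}, \tag{3}
$$

with $\max\emptyset=-\infty$. Each $R_{z_0}$ is $e^{tz_0}$ times a polynomial in $t$. A pole requires an upper and a lower point over the same pair. Hence $\lambda_\times=-\infty$ whenever the curve is nonsingular.

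Since averaged multipliers may oscillate, we compare envelopes. Write $u\approx v$ if, for some $N$ and all large $t$,

$$
u(t)\le v(t)+N\ln t,\qquad \max_{[t,t+1]}(u-v)\ge -N\ln t .
$$

**Theorem 1.** *Under Condition A, the function $\Psi(\tau)$ is $O(\tau^2)$ and is given for large $\tau$ by a convergent Puiseux series. For every $\gamma>0$,*

$$
\ln|{\rm tr}\,M(t)|\approx S(t),\qquad \sigma(t)\approx\max\{S(t),\ \lambda_\times t\}. \tag{4}
$$

*If $L=A+\xi B$, then $\lambda_\times$ in (4) may be replaced by the largest ${\rm Re}\,z_0$ for which some $P^+$ has a pole. This number does not depend on $\gamma$.*

In two large classes the leading term depends only on $B$.

**Corollary.** *Let $L=A+\xi B$, and let $\kappa=\max{\rm Re}\,b^2$ over the eigenvalues $b$ of $B$. Suppose that $\kappa>0$, or that all $b$ lie in one of the two cones $\pm{\rm Im}\,b>|{\rm Re}\,b|$. Then, for every $A$,*

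$$
\sigma(t)\approx S(t)=\tfrac12\kappa\gamma^2t^2+O(t^{2-1/d}). \tag{5}
$$

For bounded noise, finite blocks are not needed.

**Condition B.** Here $L=A+\xi B$, where $A$ generates a strongly continuous semigroup in a complex Banach space and $B$ is bounded. The space is a direct sum of two closed subspaces invariant under $e^{tA}$. The first has finite dimension $d\ge1$, and all eigenvalues of $A$ in it have real part $s$. In the second, $\|e^{tA}\|=O(e^{ct})$ with $c<s$.

This holds for all matrices, and for analytic semigroups whose generator has compact resolvent and nonempty spectrum.

**Theorem 2.** *Under Condition B there are $C,\delta_0>0$ such that, for every real or complex distribution supported in $|\xi|\le\delta\le\delta_0$,*

$$
|\lambda^{\rm eff}-s|\le C\delta^{1/d}. \tag{6}
$$

Two remarks delimit these results. First, the stationarity of the Lyapunov matrix is still assumed, and there is one random parameter. Second, the constants in Theorem 1 depend on $L$ and $\gamma$. For infinitely many blocks, the theorem describes each block, and the supremum over blocks needs a separate estimate.

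## 3. Examples of noncommuting processes

The noise in this section is Gaussian. A path on which ${\rm Im}\,\xi$ runs from $-\infty$ to $+\infty$ can be made admissible without lowering its minimum, by attaching vertical half-lines sufficiently far out.

### 3.1 Random diffusion equation with pumping

Consider a complex field on an interval, with zero boundary values, obeying

$$
\partial_t\psi=D\,\partial_x^2\psi+(g+i\omega)\psi+h\psi^*+\xi(\beta+i)\psi ,
$$

where all parameters are real and $D,h>0$. The real and imaginary parts of the mode with wave number $k_n$ form a block with

$$
\lambda=a+\beta\xi\pm\sqrt{h^2-(\omega+\xi)^2},\qquad a=g-Dk_n^2 .
$$

The eigenvalues of $B$ are $\beta\pm i$. For $|\beta|>1$, eq. (5) gives Gaussian growth with $\kappa=\beta^2-1$.

Let $|\beta|<1$. The curve is nonsingular and is parametrized by

$$
\xi=-\omega+h\sin\theta,\qquad \lambda=a-\beta\omega+h\sqrt{1+\beta^2}\,\cos(\theta-\theta_0),\qquad \theta_0=\arctan\beta .
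$$

Put $\Lambda=a-\beta\omega+h\sqrt{1+\beta^2}$. On the path ${\rm Re}\,\theta=\theta_0$ we have $\lambda\ge\Lambda$, and ${\rm Re}\,\xi^2$ is bounded above. Hence $\Psi\ge\Lambda\tau-O(1)$.

Conversely, if an admissible path meets ${\rm Im}\,\theta=0$, then $\varphi_\tau\le\Lambda\tau$ there. Otherwise it stays on one sheet, where $\lambda=(\beta\pm i)\xi+O(1)$. It then crosses the line ${\rm Im}\,\xi=\pm\tau$, on which $\varphi_\tau\le(\beta^2-1)\tau^2/2+O(\tau)$. Thus $\Psi=\Lambda\tau+O(1)$, and

$$
\sigma(t)\approx\big(a-\beta\omega+h\sqrt{1+\beta^2}\big)\,t\qquad\text{for every }\gamma>0. \tag{7}
$$

Without noise the exponent is $a+{\rm Re}\sqrt{h^2-\omega^2}$. For $\beta=0$ and $\omega>h>-a>0$, arbitrarily weak noise therefore destabilizes a stable mode. For $0<\beta<1$, $a>0$ and large $\omega$, it stabilizes an unstable mode, although the exponents of the realizations are unbounded above.

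### 3.2 Random wave equation

For $u_{tt}=(c+\xi)^2u_{xx}$, the mode with wave number $k>0$ has

$$
L(\xi)=\begin{pmatrix}0&1\\-k^2(c+\xi)^2&0\end{pmatrix},\qquad \lambda=\pm ik(c+\xi),\qquad \Psi=-\tfrac12k^2\tau^2 .
$$

The branches cross at $(\xi_0,z_0)=(-c,0)$, where the upper one is $\lambda=-ik(c+\xi)$. Its projector $\frac12+L/2\lambda$ has a pole. Equation (3) and Property 2 give

$$
M(t)\to\frac{\pi p(c)}{k}\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad(t\to\infty). \tag{8}
$$

This agrees with direct averaging of the element $\sin[k(c+\xi)t]/k(c+\xi)$. The first-order treatment in [1] predicts decay to zero. The exact process is neutral, its limit being smaller than every power of $\gamma$.

### 3.3 Random Schrödinger equation with two components

Let the random potential act on only one of two coupled components:

$$
i\partial_t\psi=-\frac{1}{2m}\partial_x^2\psi+\begin{pmatrix}\xi&g\\g&0\end{pmatrix}\psi,\qquad g>0 .
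$$

For each plane wave the kinetic term gives only a phase, which we omit. The curve is nonsingular. At infinity its branches are $\lambda=-i\xi+O(\xi^{-1})$ and $\lambda=ig^2/\xi+O(\xi^{-3})$. Put $\ell=(g^2\tau)^{1/3}$.

On the second branch, follow the imaginary axis for $|\xi|\ge\ell$, joined by the half-circle $\xi=\ell e^{i\theta}$, $|\theta|\le\pi/2$. The minimum is attained on the half-circle, where

$$
\varphi_\tau=\ell^2\big(\sin\theta+\sin^2\theta-\tfrac12\big)+O(1)\ge-\tfrac34\ell^2+O(1).
$$

No path does better. A path starting on the first branch crosses ${\rm Im}\,\xi=-\tau$, where $\varphi_\tau\le-\tau^2/2+O(\tau)$. A path starting on the second must leave the region $|\xi|>\rho$, $-5\pi/6<\arg\xi<-\pi/6$, with $\rho$ large and fixed. On its boundary,

$$
\varphi_\tau\le-\frac{\ell^3}{2|\xi|}\big(1-C|\xi|^{-2}\big)-\frac{|\xi|^2}{4}+O(1)\le-\tfrac34\ell^2+O(1).
$$

Therefore

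$$
\sigma(t)\approx-\frac34\Big(\frac{g^2t}{\gamma}\Big)^{2/3}. \tag{9}
$$

The decay is stretched-exponential, whereas first-order perturbation theory would give a Gaussian law.

## 4. Instability of quasiopen systems

Let the variation of the density matrix of a system with finitely many levels obey

$$
\partial_t y=(A-i\xi V)y .
$$

Here $A$ is any stationary generator: Hamiltonian, dissipative, or linearized about a mean-field state. The Hermitian matrix $V\neq0$ describes the coupling to the surroundings. The real and imaginary parts of $\xi$ are independent centered Gaussian variables with variances $\gamma_1^2$ and $\gamma_2^2$. In [1] the coupling is $V=1$, which commutes with $A$.

The matrix $e^{tL(\xi)}$ is entire and of exponential type in $\xi$, so its average is determined by the moments of $\xi$. Their generating function is $\exp\{(\gamma_1^2-\gamma_2^2)u^2/2\}$. For $\gamma_2>\gamma_1$ we may thus replace $-i\xi$ by a real Gaussian variable of variance $\gamma_2^2-\gamma_1^2$. The Corollary gives

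$$
\sigma(t)\approx\tfrac12(\gamma_2^2-\gamma_1^2)\|V\|^2t^2+O(t^{2-1/d}). \tag{10}
$$

Hence, for finitely many levels, the instability found in [1] persists for every coupling and every internal dynamics, however strongly damped. For $\gamma_1=\gamma_2$ we have exactly $M(t)=e^{tA}$.

For $\gamma_1>\gamma_2$ and definite $V$, the Corollary gives Gaussian decay for every $A$. For indefinite $V$ this conclusion fails, as sec. 3.1 with $\beta=0$ shows.

## 5. Criteria of random structural stability

Following [1], call a process *random-structurally stable* if the limits of vanishing noise and infinite time commute. Without an invariant basis, we apply this definition to $\|M(t)\|$ and use the upper limit in time.

Let $L=A+\xi B$ be a finite block with Gaussian noise. Put $\Psi_+(\tau)=\max\{\Psi(\tau),\lambda_\times\tau\}$, with the $\gamma$-independent choice of $\lambda_\times$. Theorem 1 becomes the scaling law

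$$
\sigma(t)\approx\gamma^{-2}\Psi_+(\gamma^2t),\qquad 
\lambda^{\rm eff}=\lim_{\tau\to\infty}\frac{\Psi_+(\tau)}{\tau}\in[-\infty,+\infty]. \tag{11}
$$

Thus the effective exponent is the same for all $\gamma>0$. Weakening the noise cannot bring it closer to the noise-free value.

By its Puiseux expansion, $\Psi_+$ either has a finite limit or diverges like a power of $\tau$. In the divergent case, $\limsup_t\|M(t)\|$ is $0$ for all $\gamma>0$ or $\infty$ for all $\gamma>0$, according to the sign. In this case the process is random-structurally stable if and only if one of the following holds:

- $e^{tA}\to0$ and $\Psi_+\to-\infty$;
- $e^{tA}$ is unbounded and $\Psi_+\to+\infty$.

If $\Psi_+$ has a finite limit, the envelope of $\|M(t)\|$ lies between two powers of $t$. The answer then depends on a prefactor that Theorem 1 does not determine.

For bounded noise, and in particular for uniform noise, Theorem 2 shows that every process obeying Condition B with $s\neq0$ is random-structurally stable. The contrast between uniform and Gaussian noise, seen in [1] for the scalar diffusion equation, therefore requires no commutativity.

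## Appendix. Properties of averaged multiplier matrices

In Properties 1–4, $t$ and $\tau=\gamma^2t$ are large. The constants $C$ and $N$ do not depend on $t$ and may change from line to line. Put

$$
m(t)={\rm tr}\,M(t),\qquad f=\varphi_\tau/\gamma^2,
$$

so that $|pe^{t\lambda}|$ is a constant times $e^f$. The following standard facts are used.

(a) The eigenvalues and spectral projectors $P$ of a polynomial matrix are algebraic functions, holomorphic outside $\mathcal E$. The total projector of all eigenvalues that merge at $(\xi_0,z_0)$ is holomorphic at $\xi_0$ [13, Ch. II].

(b) A semialgebraic family of sets is semialgebraically trivial over the pieces of a finite partition of the parameter space (Hardt's theorem [14, Sec. 9.3]). Consequently, lying in the same connected component is a semialgebraic relation, and two such points can be joined by a semialgebraic path of bounded complexity.

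(c) A semialgebraic function of one variable has a convergent Puiseux expansion at infinity. By Crofton's formula, a semialgebraic plane curve of bounded complexity has length $O(R)$ in a disc of radius $R$.

Fix $\rho$ and $C_0$ such that $\mathcal E\subset\{|\xi|<\rho\}$, and such that $|\lambda|\le C_0|\xi|$ and $|d\lambda/d\xi|\le C_0$ for $|\xi|\ge\rho$. Put $r=2C_0\tau$.

**Property 1.** *The function $\Psi$ has a Puiseux expansion, with $\Psi=O(\tau^2)$ and $\Psi'=O(\tau)$. Every point with $\varphi_\tau>\Psi$ is upper or lower, but not both. The types of the points over $\mathcal E$ are eventually independent of $\tau$.*

*Proof.* Write $y=|{\rm Im}\,\xi|$. Then

$$
\partial_y\varphi_\tau\ge y/2\quad(y\ge r),\qquad 
\varphi_\tau\le C\tau^2-\tfrac14({\rm Re}\,\xi)^2\quad(y\le r). \tag{A.1}
$$

Every admissible path crosses the real axis, so $\Psi\le C\tau^2$. The line ${\rm Re}\,\xi=\rho$ gives $\Psi\ge-C\tau^2$.

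The function $\varphi_\tau$ is harmonic and nonconstant on each component of $X$. By the maximum principle, every component of $\{\varphi_\tau>c\}$ is unbounded. By (A.1), it contains a vertical half-line. For $c=\Psi$, it cannot contain half-lines in both directions, by the definition of $\Psi$.

Also by (A.1), $\Psi$ is the supremum of those $c$ for which one component meets both ${\rm Im}\,\xi\ge r$ and ${\rm Im}\,\xi\le-r$. The remaining assertions follow from (b) and (c). ∎

**Property 2.** *For each fixed $k$,*

$$
M(t)=\sum_{z_0}R_{z_0}(t)+O(t^Ne^{S(t)}),\qquad m^{(k)}(t)=O(t^Ne^{S(t)}). \tag{A.2}
$$

*The second estimate also holds for the contribution of any union of components of $X$, with $S$ computed on that union.*

*Proof.* Replace the real axis by a fixed contour $\mathcal C$ with small semicircular detours around $\mathcal E$. Let $\Gamma\subset X$ be its full preimage. Then

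$$
M(t)=\int_\Gamma\Omega,\qquad \Omega=p\,e^{t\lambda}\sum_{j<d}\frac{t^j}{j!}(L-\lambda)^jP\,d\xi .
$$

Choose a regular value $c\in(S,S+1)$ of $f$ whose distance from the values of $f$ over $\mathcal E$ is bounded below independently of $t$. Since $df=O(t)$ near these points, the curve $f=c$ stays at distance at least $1/(Ct)$ from them in local coordinates.

Let $U_-$ be the set of lower points with $f>c$ lying above $\mathcal C$. Let $U_+$ be the set of upper points with $f>c$ lying below $\mathcal C$. By (A.1), both lie over $|\xi|\le Ct$.

The boundary of $U_-$ consists of the lower part of $\Gamma\cap\{f>c\}$ and arcs of $f=c$. The boundary of $U_+$ is similar, with $\Gamma$ reversed. By (a) and (c), these arcs contribute $O(t^Ne^S)$. So does $\Gamma\cap\{f\le c\}$, whose part over $|\xi|\ge Ct$ is a Gaussian tail. The residue theorem gives

$$
M(t)=2\pi i\sum_{U_-}{\rm Res}\,\Omega-2\pi i\sum_{U_+}{\rm Res}\,\Omega+O(t^Ne^S).
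$$

All points over one pair $(\xi_0,z_0)$ have the same value of $f$, and by (a) their residues sum to zero. Hence every pair with $f>c$ contributes $-2\pi i$ times the sum of its upper residues, whichever side of $\mathcal C$ it lies on. Pairs with $S<f\le c$ contribute only $O(t^Ne^S)$ to (3). This proves the first estimate.

For $m^{(k)}$ the form is $\nu\lambda^kpe^{t\lambda}d\xi$, where $\nu$ is the multiplicity of the branch. It has no poles, and the same argument applies on each component. ∎

**Property 3.** *There is $k_0$ such that*

$$
\mu(t)\equiv\max_{k\le k_0}|m^{(k)}(t)|\ge t^{-N}e^{S(t)}. \tag{A.3}
$$

*Moreover, $\ln|m|\approx S$.*

*Proof.* Write $m=m_0+m_1$, where $m_0=\sum_a\nu_ae^{at}$ comes from the constant branches $\lambda\equiv a$. Correspondingly, $S=\max\{S_0,S_1\}$, with $S_0=t\max{\rm Re}\,a$. Let $Q(z)=\prod_a(z-a)$, so that $Q(\partial_t)m=Q(\partial_t)m_1$. In the first three steps we prove (A.3) with $S_1$ in place of $S$. They are omitted if all branches are constant.

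*Step 1: a differential equation.* Let $\xi_j(z)$ be the distinct roots of $\det(z-L(\xi))=0$, with multiplicities $\nu_j$. They are nonconstant algebraic functions. Put

$$
w_j(z)=Q(z)\,\xi_j'(z)\,p(\xi_j(z)).
$$

If $\xi_k=-\xi_j$, then $w_k=-w_j$. Keep one root from each such pair, and denote the remaining functions by $w_1,\dots,w_n$.

These functions are linearly independent. To see this, note first that exponentials $e^{s_j}$ of algebraic functions with nonconstant differences are independent over the algebraic functions. Indeed, dividing a shortest relation by one term and differentiating would make some $e^{s_j-s_k}$ algebraic, which is impossible at a pole of $s_j-s_k$. It remains to consider a group with $\xi_j^2=v(z)+c_j$, where the constants $c_j$ are distinct. There the $w_j$ are constant multiples of a common function times $(v+c_j)^{-1/2}$. As functions of $v$, these have different singular points and are independent.

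Form the monic differential operator of order $n$ annihilating $w_1,\dots,w_n$. Its coefficients are ratios of Wronskians, and hence algebraic. They are single-valued, because monodromy only permutes the $w_j$ up to sign. Thus they are rational. Clearing denominators gives

$$
\mathcal D=\sum_{l\le n}q_l(z)\partial_z^l,\qquad \mathcal Dw_j=0,
$$

with polynomial $q_l$.

*Step 2: a Cauchy integral.* Let $K$ be a finite set of values of $z$ containing the zeros of $Q$, $q_n$ and the Wronskian, and all singularities and coincidences of the roots. On the nonconstant components, choose $\mathcal C$ to avoid also the points with $\lambda\in K$. Let $\Gamma_1$ be the part of $\Gamma$ on these components.

On $\Gamma_1$, the variable $z=\lambda$ is a local coordinate and $w\,dz=Qp\,d\xi$. Integration by parts has no boundary terms, owing to the Gaussian factor. Hence

$$
\int_{\Gamma_1}\nu z^ke^{tz}w^{(l)}dz=\partial_t^k\big[(-t)^lQ(\partial_t)m(t)\big]. \tag{A.4}
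$$

For $\zeta$ outside the closure of $\lambda(\Gamma_1)$, define

$$
\Xi(\zeta)=\int_{\Gamma_1}\nu\,\frac{e^{t(z-\zeta)}}{z-\zeta}\,w\,dz .
$$

The derivative $\Xi^{(l)}$ is the same integral with $w^{(l)}$ in place of $w$. Since $\mathcal Dw=0$,

$$
\mathcal D\Xi(\zeta)=-\sum_l\int_{\Gamma_1}\nu\,e^{t(z-\zeta)}\,\frac{q_l(z)-q_l(\zeta)}{z-\zeta}\,w^{(l)}dz .
$$

The quotients are polynomials. By (A.4), for a sufficiently large fixed $k_0$,

$$
|\mathcal D\Xi(\zeta)|\le t^N(1+|\zeta|)^Ne^{-t\,{\rm Re}\,\zeta}\mu(t). \tag{A.5}
$$

Finally, when $\zeta$ moves so that a root $\xi_j(\zeta)$ crosses $\mathcal C$ upwards, the Plemelj formula shows that $\Xi$ jumps by $2\pi i\nu_jw_j$.

*Step 3: integration over the pass.* Take an admissible path $\Gamma'$ on a nonconstant component with $f\ge S_1-1$. By (A.1), (b) and (c), we may take it to consist of two vertical half-lines starting at $|{\rm Im}\,\xi|=r$ and a middle part of length $O(t)$ over $|\xi|\le Ct$.

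Make it bypass the points with $\lambda\in K$ along circles of radius $1/t$ in local coordinates. This lowers $f$ by only $O(1)$. Then perturb it slightly so that $\lambda(\Gamma')$ meets $\lambda(\Gamma_1)$ in finitely many transversal crossings.

Along $\Gamma'$, put $\zeta=\lambda$ and continue all the roots, choosing the labels so that $\xi_1(\zeta)=\xi$. Define $\phi_j$ by variation of constants:

$$
\Xi^{(l)}=\sum_{j=1}^n\phi_jw_j^{(l)}\qquad(0\le l<n).
$$

The $j$-th column of the Wronskian matrix is $p(\xi_j)$ times an algebraic vector. By Cramer's rule,

$$
\phi_1=\frac1{p(\xi)}\sum_{l<n}\alpha_l\,\Xi^{(l)},\qquad 
\frac{d\phi_1}{d\zeta}=\frac{\alpha_{n-1}}{p(\xi)\,q_n}\,\mathcal D\Xi , \tag{A.6}
$$

where the $\alpha_l$ are algebraic, independent of $t$, and regular outside $K$.

Far along either end of $\Gamma'$, the distance from $\zeta$ to the closure of $\lambda(\Gamma_1)$ is a positive semialgebraic function. It is therefore bounded below by a negative power of $|\xi|$. Thus, at fixed $t$, $|\phi_1|$ is at most a power of $|\xi|$ times $e^{-f}$, and $\phi_1\to0$ at both ends.

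The function $\phi_1$ jumps only when $\xi_1$ crosses $\mathcal C$, or when $-\xi_1$ does so and is also a root. The net number of upward crossings of $\xi_1$ is one, which contributes $2\pi i\nu_1$. The root $-\xi_1$, if present, has the opposite crossing number and the opposite $w$. Its contribution therefore has the same sign. The total jump is $2\pi i$ times a positive integer, and it must be compensated by the integral of the derivative. By (A.5) and (A.6),

$$
2\pi\le\Big|\int_{\Gamma'}\frac{d\phi_1}{d\zeta}\,d\zeta\Big|
\le t^N\mu(t)\int_{\Gamma'}(1+|\xi|)^Ne^{-f}|d\xi|\le t^{N'}\mu(t)\,e^{-S_1}.
$$

The ends were estimated using the first inequality in (A.1).

*Step 4: conclusion.* Take $k_0\ge d$. Inverting a Vandermonde matrix and using Property 2 for $m_1$, we get

$$
e^{S_0}\le C\max_{k\le k_0}|m_0^{(k)}|\le C\mu+t^Ne^{S_1}\le t^{N'}\mu .
$$

This proves (A.3).

On an interval $[t,t+h]$ with $h\le1/t$, the function $S$ varies by $O(1)$. Taylor's formula, the equivalence of norms on polynomials of degree at most $k_0$, and (A.2) give

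$$
\max_{[t,t+h]}|m|\ge h^{k_0}e^{S(t)}\big(C^{-1}t^{-N}-Ch\,t^{N}\big).
$$

Choosing $h=t^{-2N-1}$ proves $\ln|m|\approx S$. ∎

**Property 4.** *Let $L=A+\xi B$, and suppose that no branch is identically equal to $z_0$. Then $R_{z_0}\equiv0$ if and only if none of the corresponding $P^+$ has a pole.*

*Proof.* Sufficiency is clear. For necessity, let $Z(\xi,t)$ be the sum over $\xi_0$ of the principal parts of $Y=pe^{tL}P^+$. The principal part of $\xi Y$ equals $\xi$ times that of $Y$, minus ${\rm Res}\,Y$. Since $\partial_tY=LY$,

$$
\partial_tZ=L(\xi)Z-B\sum_{\xi_0}{\rm Res}\,Y .
$$

If $R_{z_0}\equiv0$, the last term vanishes. As $Z$ is $e^{tz_0}$ times a polynomial in $t$, we obtain $(L(\xi)-z_0)^kZ=0$ for some $k$. The matrix $L(\xi)-z_0$ is invertible for all but finitely many $\xi$, so $Z\equiv0$. At $t=0$ this says that $pP^+$, and hence $P^+$, has no poles. ∎

**Proof of Theorem 1.** Properties 1–3 give the assertions about $\Psi$ and the trace, and the upper bound on $\sigma$.

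If $\lambda_\times t-S(t)$ is bounded above, the lower bound follows from $\|M\|\ge|m|/d$. Otherwise this difference grows like a positive power of $t$, so the remainder in (A.2) is negligible. The leading part of $\sum R_{z_0}$ is $t^ke^{\lambda_\times t}$ times a nonzero finite sum of imaginary exponentials. The maximum norm of such a sum on any unit interval is bounded below by a positive constant. This proves (4).

The last assertion follows from Property 4. A constant branch $\lambda\equiv z_0$ causes no change, since then $S(t)\ge t\,{\rm Re}\,z_0$. ∎

**Proof of the Corollary.** For $|\xi|\ge\rho$, every branch has the form $\lambda=b\xi+O(|\xi|^{1-1/d})$, and every eigenvalue $b$ occurs. Also,

$$
{\rm Re}\big(\tau b\xi-\tfrac12\xi^2\big)=\tfrac12\tau^2{\rm Re}\,b^2-\tfrac12{\rm Re}\,(\xi-\tau b)^2 .
$$

One of the vertical lines ${\rm Re}\,\xi=\tau\,{\rm Re}\,b\pm\rho$ avoids the disc $|\xi|<\rho$. Taking it with the maximizing $b$ gives $\Psi\ge\kappa\tau^2/2-O(\tau^{2-1/d})$. On the horizontal line ${\rm Im}\,\xi=\tau\,{\rm Im}\,b$, outside the disc, a branch of slope $b$ satisfies $\varphi_\tau\le\kappa\tau^2/2+O(\tau^{2-1/d})$.

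Let $\kappa>0$. A path that enters the disc has minimum at most $C\tau$. A path that avoids the disc keeps its slope $b$ and crosses the corresponding horizontal line. This proves (5), the term $\lambda_\times t$ being negligible.

Now let all $b$ lie in the upper cone. The final portion of every admissible path outside the disc crosses the corresponding horizontal line, which gives the same upper bound. Every point over $\mathcal E$ can be joined to $-i\infty$ with $\varphi_\tau\ge-C\tau>\Psi$. All these points are therefore lower, and $\lambda_\times=-\infty$. The other cone follows by replacing $\xi$ with $-\xi$. ∎

**Proof of Theorem 2.** By the Dyson series, $e^{L(\xi)}$ is holomorphic in $\xi$ in operator norm. Choose $c<c_1<s$. For small $|\xi|$, the spectral projector $P(\xi)$ of this operator for the exterior of the circle of radius $e^{c_1}$ is holomorphic and has rank $d$ [13, Ch. VII]. It commutes with the semigroup, and uniformly in $\xi$,

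$$
\|e^{tL(\xi)}(1-P(\xi))\|\le Ce^{c_1t}.
$$

On the range of $P(\xi)$, the generator is similar to a holomorphic $d\times d$ matrix. Its eigenvalues move by $O(|\xi|^{1/d})$. Hence

$$
\|e^{tL(\xi)}\|\le C(1+t)^de^{(s+C\delta^{1/d})t}\qquad(|\xi|\le\delta), \tag{A.7}
$$

which proves the upper bound.

Suppose first that all these eigenvalues are constants $z_j$. Then $M(t)=\sum_je^{tz_j}T_j(t)+O(e^{c_1t})$, with polynomial $T_j$. The value $T_j(0)$ is the average of a projector close to its value at $\xi=0$, and so is nonzero for small $\delta$. Thus $\lambda^{\rm eff}=s$.

Otherwise, take a nonconstant branch, with parameter $\zeta=w^k$. Its eigenvalue $\lambda(w)$ and an eigenvector $u(w)$ of $L(\zeta)$ can be chosen holomorphic near $w=0$, with $u(0)\ne0$. By the local normal form of a holomorphic function, there is a curve from $0$ to a point $w_1$ along which ${\rm Re}\,\lambda\ge s$, with ${\rm Re}\,\lambda(w_1)>s$.

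Let $G(z)=\int_0^\infty e^{-zt}M(t)\,dt$, which is holomorphic for ${\rm Re}\,z>\lambda^{\rm eff}$. For small $\delta$ and $w$ near $w_1$, estimate (A.7) shows that $G(\lambda(w))$ is the average of $(\lambda(w)-L(\xi))^{-1}$. Since $(\lambda-L(\xi))u=(\zeta-\xi)Bu$, we obtain

$$
G(\lambda(w))Bu(w)=F(w^k)u(w),\qquad F(\zeta)=\int\frac{p(\xi)\,d\xi}{\zeta-\xi}. \tag{A.8}
$$

Here $F$ is holomorphic for $|\zeta|>\delta$, and $F(\zeta)\sim1/\zeta$ at infinity.

Assume that $\lambda^{\rm eff}$ is smaller than the minimum of ${\rm Re}\,\lambda(w)$ on the disc $|w|^k\le2\delta$. Then (A.8) continues along the curve to the boundary of this disc, and around that boundary. Its left-hand side is holomorphic throughout the disc.

Apply a bounded linear functional that does not vanish on $u(w)$ in the disc. It follows that $F(w^k)$ extends to an entire function vanishing at infinity. By Liouville's theorem it is zero, contradicting $F(\zeta)\sim1/\zeta$. Therefore $\lambda^{\rm eff}\ge s-C\delta^{1/d}$. ∎
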